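\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Hf}{\mathcal H_{\rm f}}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Ran}{\operatorname{Ran}}

\title{Sharp Error Bounds in Space-Adiabatic Perturbation Theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\wh H$ be the Weyl quantization of an operator-valued symbol with an isolated energy band. For smooth symbols, Panati, Spohn and Teufel associate with the band a projector which commutes with $\wh H$ up to $O(\eps^\infty)$. We determine the optimal error in terms of the regularity of the symbol. In all classes below the analytic one, from H\"older to Gevrey and quasi-analytic, it is governed by the frequencies of the symbol above $D/\eps$. Here $D$ is the distance in phase space between the energy shells of the band and those of its complement. We show that the constant $D$ is sharp and that this law fails for analytic symbols. For symbols in $S^m_\rho$ we find that the critical growth of the gap is $\langle p\rangle^{m-\rho/2}$. For the Dirac equation with uniformly continuous potentials we prove exponential decoupling of electrons and positrons, with the optimal exponent.
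\end{abstract}

\section{Introduction}

When a quantum system has slow and fast degrees of freedom, a state prepared in an isolated energy band of the fast system leaves that band only after a very long time. This is why one may speak of nuclei moving on a single electronic surface, or of electrons as opposed to positrons in a weak external field. We ask how small the coupling between the bands really is, and which features of the Hamiltonian decide it.

The framework is that of Panati, Spohn and Teufel \cite{PST}. The Hamiltonian is the Weyl quantization
\[
\wh H=H(x,-i\eps\nabla_x)\qquad\text{on }\ \mathcal H=L^2(\R^d,\Hf)
\]
of a function $H(z)$, $z=(q,p)\in\R^{2d}$, whose values are bounded self-adjoint operators on a separable Hilbert space $\Hf$. A part $\sigma_{\rm r}(z)$ of the spectrum of the principal symbol, with spectral projector $\pi_0(z)$, is separated from the rest by a gap. For smooth $H$, the space-adiabatic theorem \cite[Theorem 2.1]{PST} provides an orthogonal projector $\Pi$, close to the quantization of $\pi_0$, with $\|[\wh H,\Pi]\|=O(\eps^\infty)$. The inverse of this norm is the time scale on which an effective Hamiltonian for the band is guaranteed to be valid.

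The following picture suggests what the true error should be. The quantization of $e^{i\xi\cdot z}$ translates phase space by the distance $\eps|\xi|$. A transition which conserves energy must carry the system from an energy shell of the band to the shell of the same energy in another band. If such shells are a distance $D$ apart, a single jump requires the frequency $D/\eps$. We prove that, unless the symbol is analytic, this single jump controls the error. Our results come in four parts.

\medskip\noindent{\bf (i) Almost invariant subspace.}
Suppose that symbols with frequencies at most $R$ approximate $H$ uniformly with error $O(R^{-k}e^{-\omega(R)})$, where $\omega$ is, say, concave and increasing, and $\omega(R)=o(R)$. Then for every $D'<D$ one can achieve
\begin{equation}\label{intro}
\|[\wh H,\Pi]\|\le C\,\eps^{k-\nu}\,e^{-\omega(D'/\eps)} ,
\end{equation}
provided $k>2\nu$. Here $\nu=d$ in general, $\nu=d/2$ for matrix symbols, and $\nu=0$ for symbols of the form $a(q)+b(p)$. Thus $C^k$ symbols give the error $\eps^{k-\nu}$. Gevrey symbols, for which $\omega(R)=aR^{1/s}$ with $s>1$, give $\exp(-(a-o(1))(D/\eps)^{1/s})$. The same bounds hold for the effective dynamics.

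\medskip\noindent{\bf (ii) Lower bounds.}
For every $\omega$ there is a symbol for which no choice of $\Pi$ does better than $c\,\eps^ke^{-\omega(D/\eps)}$. For $\omega=0$ all three values of $\nu$ are optimal. If $\omega$ grows linearly, one still obtains $e^{-c/\eps}$, but \eqref{intro} is false.

\medskip\noindent{\bf (iii) Growth of the gap.}
For $H\in S^m_\rho$ it is assumed in \cite{PST} that the gap grows like $\langle p\rangle^m$. Remark 2.2 there states, without proof, that $\langle p\rangle^{m-\rho}$ is enough. We show that every exponent above $m-\rho/2$ suffices, and that $m-\rho/2$ does not if it is positive. In particular that remark is incorrect in general.

\medskip\noindent{\bf (iv) The Dirac equation.}
Here the shells are separated in position space, and smoothness plays no role. For uniformly continuous potentials the error is $e^{-(S-o(1))/\eps}$, with $S$ an Agmon distance. If the electric field is bounded by $F$, then $S\ge\pi/(2F)$, which is Sauter's exponent \cite{Sa}. It cannot be improved.

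\medskip
Let us describe what was known. The general construction of $\Pi$ is due to Nenciu and Sordoni \cite{NS} and to \cite{PST}. Later extensions, up to the recent papers \cite{MS2,BFRV,CPT}, proceed order by order and give $O(\eps^\infty)$. Errors $e^{-c/\eps}$ were obtained for Klein--Gordon and Born--Oppenheimer Hamiltonians with analytic potentials in \cite{NS,MS}, and we regard the analytic case of our upper bound as essentially known. In time-adiabatic theory, Gevrey Hamiltonians were treated by Nenciu \cite{Ne} and Jung \cite{Ju}. For Gevrey symbols depending on both $q$ and $p$, the asymptotic Weyl calculus does not give sharp remainders; see the discussion in \cite{HLSZ}. To our knowledge, the sharp constant and powers in (i) and the results (ii)--(iv) are new.

Our proof of (i) uses no expansion in $\eps$. At each energy we separate the two shells by a scalar cutoff, and we glue these cutoffs with the spectral measure of the Hamiltonian. The view of adiabatic transitions as tunneling in phase space is due to Martinez \cite{Ma}. Conjugation with exponential weights goes back to Combes and Thomas \cite{CT}. Band-limited approximation and Bernstein inequalities in operator algebras were used, for other purposes, by Gr\"ochenig and Klotz \cite{GK}. Other borrowed ideas are credited where they occur.

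Section~\ref{S2} contains the assumptions and the construction of $\Pi$, and Section~\ref{S3} the effective Hamiltonian. Parts (ii), (iii) and (iv) are proved in Sections~\ref{S4}, \ref{S5} and \ref{S6}. Section~\ref{S7} lists what remains open. The Appendix collects the estimates on band-limited symbols.

\section{Assumptions and construction of the almost invariant subspace}\label{S2}

We write $\wh a$ for the Weyl quantization of $a$, and $\wt a=T^*aT$ for its anti-Wick quantization, where $T$ is the coherent state transform (see the Appendix). The latter makes sense for rough symbols, and $\wt a=\wh a+O(\eps)$ for $a\in S^0:=C^\infty_{\rm b}$. A function has \emph{bandwidth} $R$ if its Fourier transform is supported in $\{|\xi|\le R\}$.

The commutator of a self-adjoint $K$ with a bounded $B$ is a form on $D(K)$. If this form is bounded, then $B$ preserves $D(K)$. Constants, and terms $o(1)$ as $\eps\to0$, are uniform in the energy parameter $E$.

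A \emph{weight} is a nondecreasing function $\omega:(0,\infty)\to[0,\infty)$ such that $\omega(R)/R$ is nonincreasing. Weights are continuous and subadditive.

\medskip\noindent{\bf Condition (Reg)$_{k,\omega}$.}
The symbol $H=H_\eps$, $0\le\eps\le1$, is hermitian, and $\|H_\eps-H_0\|_\infty\to0$. For every $\eps$ and $R\ge1$ there is a hermitian symbol $H^R$ of bandwidth $R$ such that
\begin{equation}\label{reg}
\|H-H^R\|_\infty\le MR^{-k}e^{-\omega(R)},\qquad \|\nabla H^1\|_\infty\le M ,
\end{equation}
with $M$ independent of $\eps$ and $R$. Moreover $k>2\nu$, where
\[
\nu=\begin{cases}0&\text{if all $H^R$ are \emph{split}, i.e.\ of the form $a(q)+b(p)$,}\\ d/2&\text{otherwise, if }\dim\Hf<\infty,\\ d&\text{in the remaining case.}\end{cases}
\]

The symbol may grow linearly. By Lemma~\ref{Areg}, $\wh H$ is essentially self-adjoint on $\mathcal S$.

\medskip\noindent{\bf Condition (Gap).}
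There is a uniformly continuous family of orthogonal projectors $\pi_0(z)$ commuting with $H_0(z)$. The spectra $\sigma_{\rm r}(z)$ and $\sigma_{\rm c}(z)$ of $H_0(z)$ on the range and on the kernel of $\pi_0(z)$ have distance at least $g>0$.

\medskip
We define the \emph{shell distance} as
\begin{equation}\label{Ddef}
D=\lim_{\delta\downarrow0}\ \inf\big\{|z-z'|:\ \dist(\sigma_{\rm r}(z),\sigma_{\rm c}(z'))\le\delta\big\}\in(0,\infty].
\end{equation}
To see that $D>0$, note that $H_0$ is uniformly continuous by \eqref{reg}. If $|z-z'|$ is small, then $\|H_0(z)-H_0(z')\|\le g/4$ and $\|\pi_0(z)-\pi_0(z')\|\le1/2$. Applying $\pi_0(z')$ to approximate eigenvectors shows that $\sigma_{\rm r}(z)$ lies within $g/2$ of $\sigma_{\rm r}(z')$. It therefore stays $g/2$ away from $\sigma_{\rm c}(z')$.

\begin{theorem}[Sharp space-adiabatic theorem]\label{main}
Assume {\rm(Reg)}$_{k,\omega}$ and {\rm(Gap)}, and let $0<D'<D$. There are $C,c>0$ and, for small $\eps$, orthogonal projectors $\Pi$ with $\|\Pi-\wt\pi_0\|\to0$ and
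\begin{equation}\label{mainest}
\|[\wh H,\Pi]\|\le C\big(\eps^{k-\nu}e^{-\omega(D'/\eps)}+e^{-c/\eps}\big).
\end{equation}
In particular, \eqref{intro} holds if $\omega(R)=o(R)$.

If $H$ also satisfies condition {\rm(CG)} of \cite{PST} and $\omega(R)/\log R\to\infty$, then $\Pi$ differs by $O(\eps^\infty)$ from the projector of \cite[Theorem 2.1]{PST}. It thus has the same asymptotic expansion.
\end{theorem}

\begin{remark}
By Jackson's theorem, $C^k_{\rm b}$ symbols satisfy \eqref{reg} with $\omega=0$. Symbols which are uniformly Gevrey of order $s\ge1$ satisfy it with $\omega(R)=aR^{1/s}$ for some $a>0$. Quasi-analytic weights such as $R/\log(e+R)$ are allowed too.

Condition (CG) says that $H$ is a semiclassical symbol in $S^0$ with a uniform gap. It implies (Gap). It also implies \eqref{reg} with $\omega(R)=\sum_j\log(1+R/r_j)$, if $r_j\to\infty$ fast enough. So Theorem~\ref{main} contains the constant gap case of \cite[Theorem 2.1]{PST}. The increasing gap case is the subject of Section~\ref{S5}.
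\end{remark}

\noindent{\bf Proof.} There are five steps.

\medskip\noindent{\bf Step I. Gluing in energy.}
It suffices to find an almost conserved quantity in each small energy window.

\begin{lemma}\label{glue}
Assume {\rm(Gap)}, and let $K=K_\eps$ be self-adjoint with $\|TK-H_0T\|=o(1)$. Fix $\ell_0>0$ and put $P_E=1_{[E-\ell_0,E+\ell_0]}(K)$. Suppose that $\chi_E$, $E\in\R$, are self-adjoint contractions with
\begin{enumerate}
\item[(a)] $\|P_E[K,\chi_E]P_E\|\le\eta$,
\item[(b)] $\|(\chi_E-\wt\pi_0)u\|\le C\|(K-E)u\|+o(1)\|u\|$ for $u\in D(K)$.
\end{enumerate}
Then for small $\eps$ there is an orthogonal projector $\Pi=\wt\pi_0+o(1)$ with $\|[K,\Pi]\|\le C\eta$. For every orthogonal projector $Q$ it satisfies
\begin{equation}\label{compare}
\|\Pi-Q\|\le2\sup_E\|(\chi_E-Q)P_E\|+C\eps^{-1}\|[K,Q]\| .
\end{equation}
\end{lemma}

\begin{proof}
Since $[H_0,\pi_0]=0$, the hypothesis on $K$ gives $[K,\wt\pi_0]=o(1)$. Lemma~\ref{Acoh} gives $\wt\pi_0^{\,2}-\wt\pi_0=o(1)$. Put $\ell=\max(\eps,\|[K,\wt\pi_0]\|^{1/2})=o(1)$ and $P^\ell_E=1_{[E-\ell,E+\ell]}(K)$.

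Fix a real $f_1\in C_c^\infty(-\frac12,\frac12)$ with $\|f_1\|_2=1$. Let $f(x)=\ell^{-1/2}f_1(x/\ell)$ and $F_E=f(K-E)$. With $[E]$ the point of $\ell\mathbb Z$ nearest to $E$, define the weak integral
\[
Y=\int F_E\,\chi_{[E]}\,F_E\,dE .
\]
We have $F_E=P^\ell_{[E]}F_E$ and $\int F_E^2\,dE=1$. By the Cauchy--Schwarz inequality, $\|\int F_EB_EF_E\,dE\|\le\sup_E\|B_E\|$. Since $F_E$ commutes with $K$, (a) gives $\|[K,Y]\|\le\eta$.

Let $\check f$ be the unitary Fourier transform of $f$. For bounded $Q$, Plancherel's theorem gives
\[
\int F_EQF_E\,dE=\int|\check f(t)|^2e^{itK}Qe^{-itK}dt .
\]
Since $\|e^{itK}Qe^{-itK}-Q\|\le|t|\,\|[K,Q]\|$, we obtain
\begin{equation}\label{YQ}
\|Y-Q\|\le\sup_E\|(\chi_E-Q)P^\ell_E\|+C\ell^{-1}\|[K,Q]\| .
\end{equation}
With $Q=\wt\pi_0$ and (b), this shows $Y=\wt\pi_0+o(1)$. So the spectrum of $Y$ lies within $o(1)$ of $\{0,1\}$. As in \cite{NS,PST}, set
\begin{equation}\label{riesz}
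\Pi=\frac{i}{2\pi}\oint_{|\zeta-1|=1/2}(Y-\zeta)^{-1}d\zeta .
\end{equation}
Then $\Pi=Y+o(1)$ and $\|[K,\Pi]\|\le C\|[K,Y]\|$. If $Q$ is an orthogonal projector, the spectrum of $Y$ lies within $\|Y-Q\|$ of $\{0,1\}$. Hence $\|\Pi-Q\|\le2\|Y-Q\|$, and \eqref{compare} follows from \eqref{YQ}.
\end{proof}

We shall apply the lemma to
\[
K=\wh{H^{R_*}},\qquad R_*=D'/\eps .
\]
Introduce the weight $\Omega(R)=(k-\nu)\log(1+R)+\omega(R)$. Lemma~\ref{Areg} gives $\|TK-H_0T\|=o(1)$ and
\begin{equation}\label{tail}
\|\wh H-K\|\le Ce^{-\Omega(R_*)}\le C\eps^{k-\nu}e^{-\omega(D'/\eps)} .
\end{equation}

\medskip\noindent{\bf Step II. An observable which separates the shells.}
Choose $\lambda>1$ and $r>0$ so that $w:=\lambda^3D'/2$ satisfies $2w+4r<D$. By \eqref{Ddef} there is $\delta>0$ such that, for every $E$, the sets
\[
\Sigma_{\rm r}=\{z:\dist(E,\sigma_{\rm r}(z))\le\delta\},\qquad \Sigma_{\rm c}=\{z:\dist(E,\sigma_{\rm c}(z))\le\delta\}
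\]
are at least $2w+4r$ apart. Take a band-limited Schwartz probability density $\varphi$ with $\int|z|\varphi\le r$, and denote its bandwidth by $R_\psi$. Let $\psi=\psi_E$ be the convolution of $\varphi$ with $\min\{\dist(\cdot,\Sigma_{\rm r}),2w+4r\}-w-2r$. Then $\psi$ has bandwidth $R_\psi$, and
\[
|\psi|\le w+2r,\qquad|\nabla\psi|\le1,\qquad \psi\le-w-r\ \text{ on }\Sigma_{\rm r},\qquad\psi\ge w+r\ \text{ on }\Sigma_{\rm c}.
\]
Put $X=\wt\psi$.

Call a continuous $\vartheta:\R\to[0,1]$ a \emph{step} if $\vartheta=1$ on $(-\infty,-w-r]$ and $\vartheta=0$ on $[w+r,\infty)$. In the decomposition
\[
\vartheta(\psi)-\pi_0=\vartheta(\psi)(1-\pi_0)-(1-\vartheta(\psi))\pi_0
\]
the first term vanishes on $\Sigma_{\rm c}$ and the second on $\Sigma_{\rm r}$. Therefore
\begin{equation}\label{pointwise}
\delta\,\|(\vartheta(\psi(z))-\pi_0(z))y\|\le\|(H_0(z)-E)y\|,\qquad z\in\R^{2d},\ y\in\Hf .
\end{equation}
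Lemma~\ref{Acoh} gives $T\wt\pi_0=\pi_0T+o(1)$ and $TX=\psi T+o(1)$. Polynomial approximation then gives $T\vartheta(X)=\vartheta(\psi)T+o(1)$. Taking $y=(Tu)(z)$ in \eqref{pointwise}, we obtain for each fixed step
\begin{equation}\label{ell1}
\delta\,\|(\vartheta(X)-\wt\pi_0)u\|\le\|(K-E)u\|+o(1)\|u\|,\qquad u\in D(K).
\end{equation}
Fix steps $\vartheta_\pm$ with $\vartheta_+=1$ on $(-\infty,w]$ and $\vartheta_-=0$ on $[-w,\infty)$. Their difference equals $1$ on $[-w,w]$. So $\Theta=1_{[-w,w]}(X)$ satisfies
\begin{equation}\label{ell2}
\delta\,\|\Theta u\|\le2\|(K-E)u\|+o(1)\|u\| .
\end{equation}

\medskip\noindent{\bf Step III. Exponential weights.}
The sharp constant comes from Lemma~\ref{Abern}, according to which $\|[X,\wh b]\|\le\eps R\|\wh b\|$ for bounded $b$ of bandwidth $R$.

\begin{lemma}\label{conj}
There are $C,\kappa,\tau_1>0$ such that, for $0<\tau\le\min\{\tau_1,\Omega(R_*)/(\lambda^3R_*)\}$ and $\mu=\tau/\eps$, the operators $B_\pm=e^{\pm\mu X}Ke^{\mp\mu X}-K$ satisfy $\|B_\pm\|\le C\tau^\kappa$.
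\end{lemma}

\begin{proof}
Put $N(A)=\sum_{n\ge1}\frac{\mu^n}{n!}\|\ad_X^nA\|$. As $[X,K]$ is bounded, $e^{\pm\mu X}$ preserve $D(K)$ and $\|B_\pm\|\le N(K)$.

Let $b$ be bounded, of bandwidth $R$. Each commutator with $X$ increases the bandwidth by at most $R_\psi$. So Lemma~\ref{Abern} gives
\[
\|\ad_X^n\wh b\|\le\eps^nR(R+R_\psi)\cdots(R+(n-1)R_\psi)\,\|\wh b\| .
\]
Summing the binomial series, we get for small enough $\tau_1$
\begin{equation}\label{binom}
N(\wh b)\le\big((1-\tau R_\psi)^{-R/R_\psi}-1\big)\|\wh b\|\le(e^{\lambda\tau R}-1)\|\wh b\| .
\end{equation}

Put $R_j=\min(\lambda^j,R_*)$ and write $K=\wh{H^1}+\sum_j\wh b_j$, where $b_j=H^{R_{j+1}}-H^{R_j}$ and the sum is over $j\ge0$ with $\lambda^j<R_*$. By the Weyl calculus, $[X,\wh{H^1}]=\eps\wh a$, where $a$ has bandwidth $1+R_\psi$ and is bounded in $S^0$. Hence $N(\wh{H^1})\le\tau(\|\wh a\|+N(\wh a))\le C\tau$.

The symbol $b_j$ has bandwidth $\lambda R_j$. Since $\eps R_j^2\le D'R_j$, Lemma~\ref{Anorm} and \eqref{reg} give $\|\wh b_j\|\le Ce^{-\Omega(R_j)}$. Since $\Omega(R)/R$ is nonincreasing, $x_j:=\lambda^2\tau R_j\le\Omega(R_j)/\lambda$. Take $0<\kappa<\min\{1,(1-1/\lambda)(k-\nu)\}$. From \eqref{binom} and $e^x-1\le x^\kappa e^x$ we conclude
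\[
\sum_jN(\wh b_j)\le C\sum_jx_j^\kappa\, e^{-(1-1/\lambda)\Omega(R_j)}\le C\tau^\kappa\sum_{j\ge0}\lambda^{j(\kappa-(1-1/\lambda)(k-\nu))}\le C\tau^\kappa .\qedhere
\]
\end{proof}

Fix $\tau_0\le\tau_1$ with $C\tau_0^\kappa\le\delta/32$, and take $\tau=\min\{\tau_0,\Omega(R_*)/(\lambda^3R_*)\}$. Then $\|B_\pm\|\le\delta/32$. With $c=2w\tau_0$ we have
\begin{equation}\label{eta}
\eta:=e^{-2\mu w}=\max\{e^{-\Omega(R_*)},e^{-c/\eps}\}=o(1).
\end{equation}

\medskip\noindent{\bf Step IV. The tunneling estimate.}
Take $\ell_0=\delta/16$ and define
\[
\chi_E=(1+e^{2\mu X})^{-1},\qquad G=e^{\mu X}+e^{-\mu X}.
\]
Using $\chi_E=G^{-1}e^{-\mu X}$ and $[K,\chi_E]=\chi_E[e^{2\mu X},K]\chi_E$, one finds
\[
[K,\chi_E]=G^{-1}(B_+-B_-)G^{-1},\qquad [G,K]=-e^{\mu X}B_--e^{-\mu X}B_+ .
\]
In particular $\|G^{-1}[G,K]\|\le\delta/16$. The bounded operator $v=G^{-1}P_E$ satisfies
\[
(K-E)v=G^{-1}[G,K]\,v+v\,(K-E)P_E ,
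\]
so $\|(K-E)v\|\le\frac\delta8\|v\|$. By \eqref{ell2}, $\|\Theta v\|\le\frac12\|v\|$ for small $\eps$. On the other hand, $\|(1-\Theta)v\|\le\|(1-\Theta)G^{-1}\|\le\sqrt\eta$. Hence $\|v\|\le2\sqrt\eta$, and
\begin{equation}\label{tunnel}
\|P_E[K,\chi_E]P_E\|\le\delta\eta,\qquad\|[K,\chi_E]P_E\|\le\delta\sqrt\eta .
\end{equation}
This gives (a) of Lemma~\ref{glue}.

For (b), let $\vartheta$ be a step equal to $1$ on $(-\infty,-w]$ and to $0$ on $[w,\infty)$. Then $\|(\chi_E-\vartheta(X))u\|\le\|\Theta u\|+\eta\|u\|$, and (b) follows from \eqref{ell1} and \eqref{ell2}. Lemma~\ref{glue}, \eqref{tail} and \eqref{eta} now prove \eqref{mainest}.

\medskip\noindent{\bf Step V. Comparison with the asymptotic expansion.}
Assume (CG) and $\omega(R)/\log R\to\infty$. Then $\eta$ and $\wh H-K$ are $O(\eps^\infty)$. The projector $Q$ of \cite{PST} satisfies $[K,Q]=O(\eps^\infty)$ and $Q=\wh\pi+O(\eps^\infty)$, where $\pi=\pi_0+O(\eps)$ in $S^0$. In particular $Q=\wt\pi_0+o(1)$. Also $\ad_X^nQ=O(\eps^n)$ for all $n$. For fixed $a<b$ we have $\|1_{[b,\infty)}(X)Q1_{(-\infty,a]}(X)\|\le(b-a)^{-n}\|\ad^n_XQ\|$, and so
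\begin{equation}\label{local}
1_{[b,\infty)}(X)\,Q\,1_{(-\infty,a]}(X)=O(\eps^\infty).
\end{equation}

Write $(\chi_E-Q)P_E=v_+-v_-$, with $v_+=(1-Q)\chi_EP_E$ and $v_-=Q(1-\chi_E)P_E$. Up to errors $\sqrt\eta$, the operator $\chi_E$ is supported in $X\le w/2$, and $1-\chi_E$ in $X\ge-w/2$. So \eqref{local} and its adjoint give
\[
(\vartheta_\pm(X)-Q)v_\pm=\pm v_\pm+O(\eps^\infty).
\]
By \eqref{tunnel}, $\|(K-E)v_\pm\|\le\ell_0\|v_\pm\|+O(\eps^\infty)$. Now \eqref{ell1} yields $\delta\|v_\pm\|\le(\ell_0+o(1))\|v_\pm\|+O(\eps^\infty)$, that is, $v_\pm=O(\eps^\infty)$. By \eqref{compare}, $\Pi-Q=O(\eps^\infty)$. \qed

\section{Intertwining unitaries and the effective Hamiltonian}\label{S3}

The bound passes without loss to the dynamics on a fixed reference space.

\begin{corollary}
In the setting of Theorem~\ref{main}, let $u_0(z)$ be a uniformly continuous family of unitaries with $u_0\pi_0u_0^*=\pi_{\rm r}$ constant, and put $\Pi_{\rm r}=1\otimes\pi_{\rm r}$. For small $\eps$ there are a unitary $U=\wt u_0+o(1)$ with $U\Pi U^*=\Pi_{\rm r}$ and a self-adjoint $h$ commuting with $\Pi_{\rm r}$ such that
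\[
\|e^{-i\wh Ht}-U^*e^{-iht}U\|\le C|t|\big(\eps^{k-\nu}e^{-\omega(D'/\eps)}+e^{-c/\eps}\big),\qquad t\in\R .
\]
If the last part of Theorem~\ref{main} applies and $u_0\in S^0$, then $U$ and $h$ can be chosen within $O(\eps^\infty)$ of the unitary and the effective Hamiltonian of \cite[Theorems 3.1 and 4.1]{PST}.
\end{corollary}

\begin{proof}
By Lemma~\ref{Acoh}, $\wt a\,\wt b=\wt{ab}+o(1)$ for bounded uniformly continuous symbols. So the polar decomposition of $\wt u_0$ has a unitary factor $U_1=\wt u_0+o(1)$, and $P:=U_1\Pi U_1^*=\Pi_{\rm r}+o(1)$. As in \cite{NS,PST} we use Sz.-Nagy's unitary $W$, the polar factor of $\Pi_{\rm r}P+(1-\Pi_{\rm r})(1-P)$. It satisfies $WPW^*=\Pi_{\rm r}$ and $\|W-1\|\le C\|P-\Pi_{\rm r}\|$. Put
\[
U=WU_1,\qquad h=U\big(\Pi\wh H\Pi+(1-\Pi)\wh H(1-\Pi)\big)U^*.
\]
Then $\|\wh H-U^*hU\|=\|[\wh H,\Pi]\|$, and Duhamel's formula gives the estimate. For the last assertion take for $U_1$ the unitary of \cite{PST}. Then $W=1+O(\eps^\infty)$, and $\wh H$ is bounded.
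\end{proof}

\section{Lower bounds on the error}\label{S4}

The obstructions below apply to every projector attached to the band, however it is constructed. Put
\[
\Delta_\eps=\inf\big\{\|[\wh H,\Pi]\|:\ \Pi\text{ an orthogonal projector},\ \|\Pi-\wt\pi_0\|\le\tfrac14\big\}.
\]

\begin{theorem}\label{lower}
In every dimension $d$ there are $\eps$-independent symbols which satisfy {\rm(Gap)} and have the following properties for all small $\eps$.
\begin{enumerate}
\item[(a)] Given $k>0$, a weight $\omega$ and $0<D<\infty$: a bounded split $2\times2$ symbol with {\rm(Reg)}$_{k,\omega}$, shell distance $D$, and $\Delta_\eps\ge c\,\eps^ke^{-\omega(D/\eps)}$.
\item[(b)] Given $\nu\in\{d/2,d\}$ and $k>2\nu$: a bounded symbol with {\rm(Reg)}$_{k,0}$ and $\Delta_\eps\ge c\,\eps^{k-\nu}$. For $\nu=d/2$ it is a $2\times2$ matrix.
\item[(c)] A split $2\times2$ symbol with finite bandwidth, bounded gradient, and $\Delta_\eps\ge e^{-C/\eps}$.
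\end{enumerate}
\end{theorem}

\begin{remark}
The symbol in (c) satisfies (Reg)$_{k,\omega}$ for all $k$ and $\omega$. Replacing it by $H(z/s)$ multiplies $D$ by $s$ and $C$ by $s^2$. Taking $s$ small, we see that \eqref{intro} fails whenever $\lim\omega(R)/R>0$. So \eqref{intro} holds throughout a class (Reg)$_{k,\omega}$ if and only if $\omega(R)=o(R)$.
\end{remark}

\noindent{\bf Proof. Step I. Resonant pairs.}
In all examples $\Hf=\mathcal K\oplus\mathcal K$ and
\[
H=H_{\rm d}+\begin{pmatrix}0&V^*\\V&0\end{pmatrix},
\]
with $H_{\rm d}$ diagonal. The relevant band is the upper one. The coupling $V$ will be so small that $\|\pi_0-Q\|_\infty\le1/8$, where $Q=\operatorname{diag}(1,0)$. Every competitor $\Pi$ then satisfies $\|\Pi-Q\|\le3/8$.

Call $K$ a \emph{limit operator} if the quantizations $\wh H_n$ of some translates $H(\cdot+z_n)$ converge to $K$ strongly on $\mathcal S$. Let $u,v\in\mathcal S$ be unit vectors within $1/100$ of $\Ran Q$ and $\ker Q$, respectively. We claim that, for every $\eta>0$,
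\begin{equation}\label{pair}
\Delta_\eps\ge\eta/5-\|Ku-\eta v\|-\|Kv-\eta u\| .
\end{equation}
Indeed, translations are implemented by unitaries commuting with $Q$. The translate $\Pi_n$ of $\Pi$ therefore satisfies $\langle u,\Pi_nu\rangle-\langle v,\Pi_nv\rangle\ge1/5$. The number $\langle v,[\wh H_n,\Pi_n]u\rangle$ equals $\eta$ times this difference, up to an error of at most $\|\wh H_nu-\eta v\|+\|\wh H_nv-\eta u\|$. Let $n\to\infty$.

To treat all $\eps$ with one symbol, we place many couplings far apart. Given $\Gamma\subset[0,1]\times\R$, take a sequence $(a_n,\xi_n)$ in $\Gamma$ having every point of $\Gamma$ as a subsequential limit. Take $\varphi\in\mathcal S(\R)$ of bandwidth $1$ with $\varphi(0)=\|\varphi\|_\infty=1$, and put $\varphi_n(x)=\varphi((x-x_n)/n)$. Choose the $x_n\in2\pi\mathbb Z$ so far apart that $\sum_n|\varphi_n|\le2$, and $\sum_{m\ne n}|\varphi_m|\le1/n$ on $[x_n-n,x_n+n]$. Define
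\[
V_\Gamma(q)=\sum_na_ne^{i\xi_n(q_1-x_n)}\varphi_n(q_1).
\]
For $(a,\xi)\in\Gamma$, the function $ae^{i\xi q_1}$ is a bounded pointwise limit of translates of $V_\Gamma$ by multiples of $2\pi$. Below, $\theta\in C_c^\infty(\{|x|<1\})$ is real with $\|\theta\|_2=1$, and $\theta_L(x)=L^{-d/2}\theta(x/L)$.

\medskip\noindent{\bf Step II. Proof of (a).}
With $\sigma_j$ the Pauli matrices and $c$ small, let
\[
H_{\rm d}=\sin(p_1/D)+\sin(\tfrac12)\,\sigma_3,\qquad V=V_\Gamma,\qquad\Gamma=\{(c\,\xi^{-k}e^{-\omega(\xi)},\xi):\xi\ge1\}.
\]
Omitting the terms with $\xi_n+1>R$ proves \eqref{reg} for large $R$; for bounded $R$ take $H^R=0$. The eigenvalues of $H$ are $\sin(p_1/D)\pm(\sin^2\frac12+|V|^2)^{1/2}$. Since $|\sin x-\sin y|\le2|\sin\frac{x-y}2|$, the shell distance is at least $D$. It equals $D$, as one sees from $p_1=\mp D/2$ and $\inf|V|=0$.

Take the limit operator with coupling $\eta e^{iDq_1/\eps}$, where $\eta=c(\eps/D)^ke^{-\omega(D/\eps)}$. For $u=(e^{-iDx_1/2\eps}\theta_L,0)$ and $v=(0,e^{iDx_1/2\eps}\theta_L)$, both error terms in \eqref{pair} vanish as $L\to\infty$.

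\medskip\noindent{\bf Step III. Proof of (b).}
Let $H_{\rm d}=f(q_1)+\sigma_3$, where $f$ is smooth and $f(x)=\pm1$ for $\pm x\ge1$. Put $e=(3,0,\dots,0)$. For $0<t\le1$ define unit vectors in $L^2(\R^d,\mathcal K)$ by
\begin{align*}
u_t(x)&=\theta(x+e),&v_t(x)&=\theta_t(x-e)&&(\nu=d/2,\ \mathcal K=\C),\\
u_t(x,y)&=\theta(y)\theta_t(x+e-y),&v_t(x,y)&=\theta(y)\theta_t(x-e-y)&&(\nu=d,\ \mathcal K=L^2(\R^d_y)).
\end{align*}
Because of their supports, $(u_t,0)$ and $(0,v_t)$ are annihilated by $\wh H_{\rm d}$.

Let $w_t$ be the Weyl symbol of $|v_t\rangle\langle u_t|$ for $\eps=t$. In the first case
\[
w_t(q,p)=2^dt^{d/2}e^{2i(q-e)\cdot p/t}\int e^{-2ix\cdot p}\,\theta(x)\,\theta(2q-tx)\,dx .
\]
In the second case $w_t(q,p)$ is the operator on $\mathcal K$ with kernel
\[
2^d\,\theta(y)\theta(y')\,e^{2i(q-e-y)\cdot p/t}\int e^{-2ix\cdot p}\,\theta(x)\,\theta\Big(\frac{2q-y-y'}t-x\Big)dx .
\]
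This kernel vanishes unless $|2q-y-y'|\le2t$, so Schur's test gains a factor $t^d$. In both cases $w_t$ vanishes for $|q|>2$, and
\[
\|\partial^\alpha w_t(q,p)\|\le C_\alpha\,t^{\nu-|\alpha|}\langle p\rangle^{-1}.
\]

Let $(t_n)$ be dense in $(0,1]$, let $p_n=2^ne$, and put $V=c\sum_nt_n^{k-\nu}w_{t_n}(q,p-p_n)$. The terms with $t_n\le1/R$ sum to $O(R^{-k})$. For an integer $N>k$, the derivatives of order $N$ of the remaining sum are $O(R^{N-k})$. Jackson's theorem thus gives \eqref{reg} with $\omega=0$.

Along a subsequence with $t_n\to\eps$, the translates $V(q,p+p_n)$ converge pointwise to $\eta w_\eps$, where $\eta=c\eps^{k-\nu}$. By Lemma~\ref{Areg}(iii) this defines a limit operator. For $u=(u_\eps,0)$ and $v=(0,v_\eps)$, both error terms in \eqref{pair} are zero.

\medskip\noindent{\bf Step IV. Proof of (c).}
Let $H_{\rm d}=p_1+\operatorname{diag}(2-\cos q_1,0)$ and $V=V_\Gamma$, with $\Gamma=[0,c]\times[0,1]$. Then $H$ has bandwidth $2$. Put $n=\lfloor2/\eps\rfloor$, and take the limit operator with coupling $ae^{i(2/\eps-n)q_1}$. Conjugation with $\operatorname{diag}(e^{-i(2x_1-\sin x_1)/\eps},1)$ preserves $Q$ and $\mathcal S$, and turns this operator into
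\[
K=-i\eps\partial_1+a\begin{pmatrix}0&\overline\Phi\\\Phi&0\end{pmatrix},\qquad\Phi(x_1)=e^{i(\eps^{-1}\sin x_1-nx_1)} .
\]
The mean of $\Phi$ is the Bessel function $J=J_n(1/\eps)$. Since $J_n$ increases on $[0,n]$, Debye's formula \cite[\S8.4]{Wat},
\[
J_n(n/\cosh\alpha)\sim(2\pi n\tanh\alpha)^{-1/2}e^{-n(\alpha-\tanh\alpha)},
\]
gives $J\ge J_n(n/2)\ge e^{-C/\eps}$.

Let $\Psi$ be a periodic solution of $-i\eps\Psi'=J-\Phi$ with $|\Psi|\le C/\eps$. The vectors $u=(1,a\Psi)\theta_L$ and $v=(-a\overline\Psi,1)\theta_L$ have the same norm. For large $L$, both $Ku-aJv$ and $Kv-aJu$ have norm at most $Ca^2/\eps$. Take $a=c'\eps J$ with $c'$ small. Then \eqref{pair} gives $\Delta_\eps\ge c'\eps J^2/10$. \qed

\section{The critical growth of the gap}\label{S5}

We turn to the second setting of \cite{PST}. Let $0<\rho\le1$. The class $S^m_{\rho,\delta}$ is defined by $\|\partial_q^\alpha\partial_p^\beta a\|\le C_{\alpha\beta}\langle p\rangle^{m+\delta|\alpha|-\rho|\beta|}$, and $S^m_\rho=S^m_{\rho,0}$. The hermitian symbol $H$ belongs to $S^m_\rho(\eps)$, that is, it has an asymptotic expansion $\sum\eps^jH_j$ with $H_j\in S_\rho^{m-j\rho}$. As in \cite{PST}, $\wh H$ is assumed to be essentially self-adjoint on $\mathcal S$.

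\medskip\noindent{\bf Condition (G)$_\gamma$.}
The set $\sigma_{\rm r}(z)$ lies in a compact interval $I(z)$ with continuous end points. The rest of the spectrum of $H_0(z)$ has distance at least $g\langle p\rangle^\gamma$ from $I(z)$.

\medskip
In \cite[Theorem 2.1]{PST} it is required that $\gamma=m$ and that the length of $I(z)$ be bounded.

\begin{theorem}\label{growth}
\begin{enumerate}
\item[(i)] If {\rm(G)}$_\gamma$ holds with $\gamma>m-\rho/2$, then for small $\eps$ there is an orthogonal projector $\Pi=\wh\pi+O(\eps^\infty)$ with $\|[\wh H,\Pi]\|=O(\eps^\infty)$. Here $\pi$ is a semiclassical symbol with principal part $\pi_0$, and $\wh\pi=\wh\pi_0+O(\eps)$.
\item[(ii)] Let $\gamma=m-\rho/2>0$ and $d=1$. There is an $\eps$-independent $3\times3$ symbol $H\in S^m_\rho$, with a simple eigenvalue satisfying {\rm(G)}$_\gamma$, such that the following holds for every $\eps\in(0,1]$. No orthogonal projector with $\|\Pi-\wh\pi_0\|\le1/4$ has a bounded commutator with $\wh H$.
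\end{enumerate}
\end{theorem}

We use two facts from \cite[\S\S18.5--18.6]{Ho}, which hold for operator-valued symbols and uniformly in $\eps\le1$. If $0\le\delta\le\rho'\le1$ and $\delta<1$, symbols in $S^0_{\rho',\delta}$ have bounded quantizations. In these classes, each order in the expansion of the Weyl product gains a factor $\eps\langle p\rangle^{\delta-\rho'}$.

\medskip\noindent{\bf Proof of (i).}
This is the argument of \cite{PST} with a finer count of the powers of the gap; a similar local count appears in \cite{BFRV}. We may assume that $\delta:=m-\gamma\in[0,\rho/2)$.

Let $\sum\eps^j\mathcal R_j(\zeta)$ be the formal Moyal inverse of $H-\zeta$. Put $\pi_j=\frac i{2\pi}\oint\mathcal R_j\,d\zeta$, the contour surrounding $\sigma_{\rm r}(z)$. The proof of \cite[Lemma 2.3]{PST} shows, by a local algebraic argument, that $\sum\eps^j\pi_j$ is a hermitian Moyal projector which Moyal commutes with $H$. It remains to estimate $\pi_j$.

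By induction, $\partial_q^\alpha\partial_p^\beta\mathcal R_j$ is a linear combination of products
\[
\mathcal R_0(\partial^{\alpha_1}H_{j_1})\mathcal R_0\cdots(\partial^{\alpha_n}H_{j_n})\mathcal R_0,\qquad|\alpha_i|+j_i\ge1,\quad l:=\textstyle\sum j_i\le j .
\]
Each contains $|\alpha|+j-l$ derivatives in $q$ and $|\beta|+j-l$ derivatives in $p$. Thus $n\le|\alpha|+|\beta|+2j$, and the factors $\partial^{\alpha_i}H_{j_i}$ contribute $O(\langle p\rangle^{nm-\rho(|\beta|+j)})$.

For $n\ge1$, open the contour into two vertical lines at distance $\frac g2\langle p\rangle^\gamma$ from $I(z)$. On these lines $\int\|\mathcal R_0\|^{n+1}|d\zeta|\le C\langle p\rangle^{-n\gamma}$, whatever the length of $I(z)$. It follows that
\[
\pi_j\in S^{-j(\rho-2\delta)}_{\rho-\delta,\delta}.
\]
Also $H_j\in S^{m-j(\rho-2\delta)}_{\rho-\delta,\delta}$, and $\rho-2\delta>0$. For a hermitian resummation $\pi$, the operators $\wh\pi^2-\wh\pi$ and $[\wh H,\wh\pi]$ are therefore $O(\eps^\infty)$ in norm. Apply \eqref{riesz} with $Y=\wh\pi$. \qed

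\medskip\noindent{\bf Proof of (ii). Step I. The symbol.}
On $\C^2\oplus\C$ put
\[
L(x,\xi)=(x\sigma_1+\xi\sigma_2)\oplus\tfrac\xi2,\qquad N=|e_1\rangle\langle e_3|+|e_3\rangle\langle e_1|,\qquad Q=1\oplus0 .
\]
The eigenvalues of $L(x,\xi)+\sigma_3\oplus0$ are $\pm(1+x^2+\xi^2)^{1/2}$ and $\xi/2$. The middle one is at least $1/2$ away from the others. After adding $bN$ with $0\le b\le b_0$ small, it is still at least $1/4$ away. Its eigenprojector has bounded derivatives of all orders in $(x,\xi,b)$, and equals $1-Q$ for $b=0$.

Let $\Lambda_n=4^n$, and let $(b_n)_{n\ge1}$ take each of the values $b_0/j$, $j\ge1$, infinitely often. Let $\theta\in C_c^\infty((-\frac14,\frac14),[0,1])$ equal $1$ near $0$. With $y_n=(p-\Lambda_n)/\Lambda_n^\rho$, define
\[
H(q,p)=\langle p\rangle^\gamma(\sigma_3\oplus0)+\sum_{n\ge1}\theta(y_n)\big(\Lambda_n^mL(\sin q,y_n)+b_n\langle p\rangle^\gamma N\big)\in S^m_\rho .
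\]
In momentum space, $\wh H$ is a direct sum of bounded operators living on bounded intervals. So it is essentially self-adjoint on $\mathcal S$.

We have $\langle p\rangle^{-\gamma}H=L(x,\xi)+\sigma_3\oplus0+bN$, with functions $x,\xi\in S_\rho^{\rho/2}$ and $b=O(b_0)$ in $S^0_\rho$. Hence the middle eigenvalue satisfies (G)$_\gamma$. By the chain rule, $\pi_0-(1-Q)=O(b_0)$ in $S^0_{\rho/2,\rho/2}$. Fix $b_0$ so that $\|\wh\pi_0-(1-Q)\|\le1/8$ for all $\eps\le1$.

\medskip\noindent{\bf Step II. Passage to infinite momentum.}
Fix $\eps$. Suppose that $\|\Pi-\wh\pi_0\|\le1/4$ and that $[\wh H,\Pi]$ is bounded. Let $b=b_0/j$ be small, depending on $\eps$, and consider those $n$ for which $b_n=b$. Let $U_n$ be the unitary implementing the symplectic substitution $q=\Lambda_n^{-\rho/2}x$, $p=\Lambda_n+\Lambda_n^{\rho/2}\xi$. On Schwartz functions with compact Fourier support we have, strongly,
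\[
\Lambda_n^{-\gamma}U_n\wh HU_n^*\to K:=\big(\mathcal D\oplus\tfrac12\wh\xi\,\big)+bN,\qquad\mathcal D=x\sigma_1+\wh\xi\sigma_2+\sigma_3 .
\]
These functions form a core for $K$.

Let $A$ be a weak limit point of $U_n(1-\Pi)U_n^*$. Since $\gamma>0$, it commutes with $K$. Moreover $\|A-Q\|\le3/8$. So $P=1_{(1/2,\infty)}(A)$ commutes with $K$, and $\|P-Q\|\le3/4$. The range of $P$ is then the graph of an operator $B:L^2(\R,\C^2)\to L^2(\R)$ with $\|B\|\le2$.

\medskip\noindent{\bf Step III. A bound state which cannot exist.}
The map $Q$ intertwines $K|_{\Ran P}$ with a restriction of $\mathcal D_bu=\mathcal Du+b(Bu)e_1$. Both operators have large imaginary numbers in their resolvent sets, so this restriction is all of $\mathcal D_b$.

We have $\mathcal D^2=x^2+\wh\xi^{\,2}+1-\eps\sigma_3$. Hence $1$ is a simple isolated eigenvalue of $\mathcal D$, with eigenvector $u^0=(e^{-x^2/2\eps},0)$. By perturbation theory, $\mathcal D_b$ has an eigenvalue $E=1+O(b)$, necessarily real, with an eigenvector $u=u^0+O(b)$ in the graph norm of $\mathcal D$. This norm controls $\|\langle x\rangle u\|$. So the semiclassical Fourier transform $\mathcal Fu_1$ is continuous and uniformly $O(b)$-close to a Gaussian. For small $b$ it does not vanish at $\xi=2E$.

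But $(u,Bu)$ is an eigenvector of $K$, and the third component of the eigenvalue equation reads
\[
(\xi/2-E)\,\mathcal F(Bu)=-b\,\mathcal Fu_1 .
\]
This contradicts $Bu\in L^2$. \qed

\section{The Dirac equation}\label{S6}

\subsection{Exponential decoupling without analyticity}

In natural units and macroscopic coordinates the Dirac Hamiltonian is
\[
\wh H_{\rm D}=\alpha\cdot(-i\eps\nabla-A(x))+\beta+\phi_\eps(x),\qquad x\in\R^d,
\]
where $\alpha_j$ and $\beta$ are anticommuting hermitian matrices with square $1$. We assume only that $A$ and $\phi$ are uniformly continuous, possibly unbounded, and that $\|\phi_\eps-\phi\|_\infty\to0$. The operator is essentially self-adjoint on $C_c^\infty$. Its principal symbol $H_0$ has the eigenvalues $\phi\pm(1+|p-A|^2)^{1/2}$. The projector $\pi_0$ on the upper one, the electron band, satisfies (Gap).

At energy $E$, electrons are confined to $\{\phi\le E-1\}$ and positrons to $\{\phi\ge E+1\}$. We measure the distance between these regions in the Agmon metric of the Dirac operator, familiar from \cite{Wa,MW}. For $0<a<1$ put
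\[
S_a=\inf_{E}\,\inf_{\Gamma}\int_\Gamma\big(a^2-(\phi-E)^2\big)_+^{1/2}\,|dx|,\qquad S=\lim_{a\uparrow1}S_a\in(0,\infty],
\]
where $\Gamma$ runs over the paths from $\{\phi\le E-a\}$ to $\{\phi\ge E+a\}$. If $|\nabla\phi|\le F$, then
\[
S\ge\frac1F\int_{-1}^1\sqrt{1-t^2}\,dt=\frac\pi{2F}.
\]

\begin{theorem}\label{dirac}
For every $0<S'<S$ and small $\eps$ there is an orthogonal projector $\Pi=\wt\pi_0+o(1)$ with $\|[\wh H_{\rm D},\Pi]\|\le Ce^{-S'/\eps}$.
\end{theorem}

\begin{proof}
We apply Lemma~\ref{glue} to $K=\wh H_{\rm D}$. By uniform continuity $K=\wt H_0+o(1)$, so Lemma~\ref{Acoh} gives $\|TK-H_0T\|=o(1)$.

Choose $a<a'<1$ with $S_a\ge S'$, and put $V=\phi-E$. Let $d_E$ be the distance from $\{V\le-a\}$ in the metric $(a^2-V^2)_+dx^2$, and put $\psi=\min(d_E,S')-S'/2$. Then $|\nabla\psi|^2\le(a^2-V^2)_+$ almost everywhere, and $\psi=\pm S'/2$ where $\pm V\ge a$. Define the multiplication operators
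\[
\chi_E=(1+e^{2\psi/\eps})^{-1},\qquad G=2\cosh(\psi/\eps).
\]

The explicit eigenvalues show that \eqref{pointwise} holds with $(\psi,w,w+r,\delta)$ replaced by $(V,a,a',1-a')$. The functions $\vartheta(V)$ are uniformly continuous, uniformly in $E$. Hence \eqref{ell1} and \eqref{ell2} hold with $X=V$. Where $V\le-a$ the function $\chi_E$ is within $e^{-S'/\eps}$ of $1$, and where $V\ge a$ it is within $e^{-S'/\eps}$ of $0$. So (b) follows as in Step IV of Section~\ref{S2}.

For (a) take $\ell_0=(1-a')/4$, $v=G^{-1}P_E$ and $y=\tanh(\psi/\eps)\nabla\psi$. Then
\[
[K,\chi_E]=2iG^{-1}(\alpha\cdot\nabla\psi)G^{-1},\qquad(K-E-i\alpha\cdot y)v=v(K-E)P_E .
\]
Choose $0\le\theta\le1$, Lipschitz uniformly in $E$, equal to $1$ on $\{|V|\le a\}$ and supported in $\{|V|\le a'\}$. On its support the matrix $V-i\alpha\cdot y$ has norm $(V^2+|y|^2)^{1/2}\le a'$. By anticommutation, $\|(K-\phi_\eps)u\|\ge\|u\|$ for compactly supported $u\in H^1$. Therefore
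\[
(1-a')\|\theta u\|\le\|(K-E-i\alpha\cdot y)u\|+o(1)\|u\|,
\]
first on $C_c^\infty$ and then on $D(K)$. This gives $\|\theta v\|\le\frac12\|v\|$ for small $\eps$. Since $\|(1-\theta)v\|\le e^{-S'/2\eps}$, we get $\|v\|\le2e^{-S'/2\eps}$. Thus $\|P_E[K,\chi_E]P_E\|\le8e^{-S'/\eps}$.
\end{proof}

\subsection{Optimality of the exponent}

\begin{theorem}
Let $d=1$, $A=0$ and $F>0$. There are potentials $\phi_\eps\to\phi$, converging in $W^{1,\infty}$, with $\|\phi'\|_\infty=F$, $S=\pi/(2F)$ and $\lim_{\eps\to0}\eps\log\Delta_\eps=-S$.
\end{theorem}

\noindent{\bf Proof.}
Take $\alpha=\sigma_2$ and $\beta=\sigma_3$, so that the operator is real. Let $\phi$ be odd, with $\phi(x)=\min(Fx,3-Fx)_+$ for $x\ge0$. The energy $E=0$ and a path through the origin show that $S=\pi/(2F)$. By Theorem~\ref{dirac}, only the lower bound on $\Delta_\eps$ remains to be proved.

\medskip\noindent{\bf Step I. Tuning to a resonance.}
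Put $s=\max(-1,\min(1,2\phi))$, and let $K_\lambda$ be the Dirac operator with potential $\phi+\lambda s$. Its spectrum in $(-1,1)$ is discrete and simple. The real operator $u(x)\mapsto i\sigma_2u(-x)$ anticommutes with $K_\lambda$ and has square $-1$. So the spectrum is symmetric, and the kernel has even dimension. Hence $0$ is never an eigenvalue.

A coherent state at $(q,p)=(-1/F,0)$ shows that $K_0$ has an eigenvalue $0<E(0)\le C\sqrt\eps$. It continues to an analytic branch $E(\lambda)>0$ for $|\lambda|\le\eps^{1/4}$. If $u$ is the real normalized eigenfunction, then $E'(\lambda)=\langle u,su\rangle$. Since the branch stays positive, $E'(\lambda)=O(\eps^{1/4})$ at some point of this interval. Fix this $\lambda$, and put $\phi_\eps=\phi+\lambda s$ and $E=E(\lambda)=o(1)$.

Apply \eqref{ell1} at energy $0$, as in the previous proof, with $\vartheta(\phi)=(1-s)/2$. It gives $\langle u,\wt\pi_0u\rangle\to1/2$. Since $\wt\pi_0^{\,2}=\wt\pi_0+o(1)$, we have $\|(\wt\pi_0-t)u\|\ge\frac12-o(1)$ for all $t\in[0,1]$. Let $g_\eps$ be the distance from $E$ to the rest of the spectrum. For a competitor $\Pi$ and $t=\langle u,\Pi u\rangle$,
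\[
\|[K_\lambda,\Pi]\|\ge\|(K_\lambda-E)\Pi u\|\ge g_\eps\|(\Pi-t)u\|\ge g_\eps/5 .
\]

\medskip\noindent{\bf Step II. The level spacing.}
We bound $g_\eps$ from below by an ODE argument in the spirit of Kirsch and Simon \cite{KS}. We may assume $g_\eps\le\eps$. Let $u_1,u_2$ be real orthonormal eigenfunctions for $E$ and its nearest neighbor, numbered so that $|u_2(0)|\le|u_1(0)|$. Each solves a system $\eps u_j'=M_j(x)u_j$. As $\eps\to0$, the $M_j$ converge uniformly to a continuous matrix $M(x)$ with eigenvalues $\pm(1-\phi^2)^{1/2}$.

Given $\kappa>0$, choose $L>2/F$ with $\int_0^L(1-\phi^2)_+^{1/2}dx<S/2+\kappa$. Near each point there is a scalar product on $\C^2$ in which the norm of the hermitian part of $M$ exceeds $(1-\phi^2)_+^{1/2}$ by arbitrarily little. Finitely many of these neighborhoods cover $[-L,L]$. By Gronwall's lemma, for small $\eps$ the propagators within $[0,L]$ and within $[-L,0]$ are bounded by $\Lambda=e^{(S/2+\kappa)/\eps}$.

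Outside $[-L,L]$ the function $|\phi|$ is bounded away from $1$. By \eqref{ell2}, the $u_j$ have norm $o(1)$ there. Hence $|u_1(0)|\ge c/\Lambda$. Integrating the derivative of the Wronskian gives $|\det(u_1(0),u_2(0))|\le g_\eps/\eps$. So for some $|t|\le1$ the function $y=u_2-tu_1$ satisfies $|y(0)|\le Cg_\eps\Lambda/\eps$.

Also $\eps y'=M_1y+O(g_\eps)u_2$, whence $|y|\le Cg_\eps\Lambda^2/\eps$ on $[-L,L]$. But $\|y\|_{L^2(-L,L)}\ge1-o(1)$ by orthogonality. Thus $g_\eps\ge c\,\eps\,e^{-(S+2\kappa)/\eps}$, and $\kappa$ is arbitrary. \qed

\section{Conclusions}\label{S7}

Below the analytic class, the worst case error of adiabatic decoupling is fixed by the decay of the symbol in frequency and by the shell distance $D$. For general analytic symbols we obtain only $e^{-c/\eps}$ and do not determine the best $c$. Theorem~\ref{lower}(c) shows that it is not the product of $D$ and the width of the domain of analyticity.

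We have not decided when $D'=D$ is allowed in \eqref{intro}. The sharpness of $D$ and of the loss $\eps^{-\nu}$ is shown by separate examples. Finally, for symbols with unbounded gradient, Theorem~\ref{growth} identifies the critical growth of the gap but gives no rate beyond $O(\eps^\infty)$.

\appendix
\section{Coherent states and band-limited symbols}

Let $\phi_z$ be the normalized Gaussian coherent state centered at $z$, and put $(Tu)(z)=(2\pi\eps)^{-d/2}\langle\phi_z,u\rangle$. Then $T:\mathcal H\to L^2(\R^{2d},\Hf)$ is an isometry. The operator $\wt a=T^*aT$ is the Weyl quantization of $a*G_\eps$, where $G_\eps(z)=(\pi\eps)^{-d}e^{-|z|^2/\eps}$.

We use three more standard facts. A bounded function of bandwidth $R$ satisfies Bernstein's inequality $\|\partial^\alpha b\|_\infty\le R^{|\alpha|}\|b\|_\infty$. Bandwidths add under the Weyl product. If $a\in S^0$ is scalar and $\nabla b\in S^0$, then $\eps^{-1}[\wh a,\wh b]$ has a symbol which is bounded in $S^0$.

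\begin{lemma}\label{Acoh}
If $a$ is uniformly continuous, possibly unbounded, then $\|T\wt a-aT\|\to0$, at a rate depending only on the modulus of continuity of $a$.
\end{lemma}

\begin{proof}
We have $T\wt a-aT=[TT^*,a]T$. The kernel of $[TT^*,a]$ has norm $(2\pi\eps)^{-d}e^{-|z-z'|^2/4\eps}\|a(z)-a(z')\|$. The modulus of continuity grows at most linearly, so Schur's test applies.
\end{proof}

For scalar symbols the next estimate is in the spirit of Boulkhemair's $L^2$ bounds \cite{Bo}.

\begin{lemma}\label{Anorm}
If $b$ has bandwidth $R$, then $\|\wh b\|\le C(1+\eps R^2)^\nu\|b\|_\infty$. Here one may take $\nu=d$ always, $\nu=d/2$ if $\dim\Hf<\infty$, and $\nu=0$ if $b$ is split.
\end{lemma}

\begin{proof}
A split symbol equals $b(q,0)+b(0,p)-b(0,0)$, so $\|\wh b\|\le3\|b\|_\infty$.

Otherwise rescale to $\eps=1$ and bandwidth $N=\max(1,\sqrt\eps R)$. Let $J$ be the symplectic matrix. Up to a constant and a phase, the kernel of $T\wh bT^*$ is $\Phi(\frac{z+z'}2,J(z-z'))$, where
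\[
\Phi(m,\xi)=\int b(y)\,e^{iy\cdot\xi}\,e^{-|y-m|^2}dy .
\]
For $|\xi|\ge2N$ the function $b(y)e^{iy\cdot\xi}$ has no frequencies below $|\xi|/2$. We may then smoothly remove the frequencies below $|\xi|/4$ from the Gaussian, which gives $\|\Phi\|\le Ce^{-c|\xi|^2}\|b\|_\infty$. By Schur's test, the part $|z-z'|\ge2N$ of the kernel contributes $C\|b\|_\infty$, and the rest contributes $CN^{2d}\|b\|_\infty$.

If $\dim\Hf<\infty$, Plancherel's theorem gives $\int\|\Phi(m,\xi)\|^2_{\rm HS}\,d\xi\le C\|b\|^2_\infty$. Tile $\R^{2d}$ by cubes of side $2N$. The part $|z-z'|<2N$ couples only equal or adjacent cubes, and each block has Hilbert--Schmidt norm at most $CN^d\|b\|_\infty$.
\end{proof}

\begin{lemma}\label{Abern}
Let $\psi$ be real and bounded with $|\nabla\psi|\le1$, and let $b$ be bounded, of bandwidth $R$. Then $\|[\wt\psi,\wh b]\|\le\eps R\,\|\wh b\|$.
\end{lemma}

\begin{proof}
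We first recall a standard criterion. Let $Z$ be a tuple of commuting self-adjoint operators, and let $B$ be bounded. The function $\xi\mapsto e^{i\xi\cdot Z}Be^{-i\xi\cdot Z}$ has bandwidth $s$ if and only if $1_F(Z)B1_{F'}(Z)=0$ whenever $\dist(F,F')>s$. Indeed, its matrix elements between vectors with spectral supports in compact sets $F$ and $F'$ have Fourier transform supported in $F-F'$. This gives one implication directly, and the other after a decomposition into small cubes.

On $\mathcal H\otimes L^2(\R^d_y)$ the components of $Z=(x-y,\,-i\eps\nabla_x-i\eps\nabla_y)$ commute. The isometry $Vu=u\otimes\phi_0$ satisfies $V^*e^{i\xi\cdot Z}V=e^{-\eps|\xi|^2/4}e^{i\xi\cdot\wh z}$, which is the anti-Wick quantization of $e^{i\xi\cdot z}$. Hence $V^*\psi(Z)V=\wt\psi$. With $B=\wh b\otimes1$ this gives
\[
[\wt\psi,\wh b]=V^*[\psi(Z),B]V .
\]
Conjugating $B$ with $e^{i\xi\cdot Z}$ translates the symbol $b$ by $\eps J\xi$. The result has bandwidth $\eps R$ in $\xi$. Since $\psi$ is $1$-Lipschitz, the criterion, applied first to $Z$ and then to $\psi(Z)$, shows that $t\mapsto e^{it\psi(Z)}Be^{-it\psi(Z)}$ has bandwidth $\eps R$. By Bernstein's inequality, its derivative at $t=0$ has norm at most $\eps R\|B\|$.
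\end{proof}

\begin{lemma}\label{Areg}
Assume {\rm(Reg)}$_{k,\omega}$.
\begin{enumerate}
\item[(i)] $\wh H$ is essentially self-adjoint on $\mathcal S$, and $\|\wh H-\wh{H^R}\|\le C(1+\eps R^2)^\nu R^{-k}e^{-\omega(R)}$.
\item[(ii)] $\|T\wh H-H_0T\|\to0$.
\item[(iii)] Fix $\eps$. If uniformly bounded symbols $b_n$ satisfy \eqref{reg} with common constants and tend to $0$ pointwise, then $\wh b_n\to0$ strongly.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The estimate follows by applying Lemma~\ref{Anorm} to $H^{2^{j+1}R}-H^{2^jR}$ and summing over $j\ge0$, using $k>2\nu$. The symbol $H^1$ has gradient in $S^0$, so $\wh{H^1}$ has bounded commutators with position and momentum. Nelson's commutator theorem, with the harmonic oscillator as comparison operator, shows that it is essentially self-adjoint on $\mathcal S$. The difference $\wh H-\wh{H^1}$ is bounded.

(ii) For fixed $R$ the symbol $H^R$ is Lipschitz, uniformly in $\eps$. So $\wh{H^R}-\wt{H^R}\to0$ by Lemma~\ref{Anorm}, and $T\wt{H^R}-H^RT\to0$ by Lemma~\ref{Acoh}. By (i) and \eqref{reg}, $\limsup\|T\wh H-H_0T\|\le CR^{-k}$. Let $R\to\infty$.

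(iii) Let $\varphi$ be a band-limited Schwartz function whose Fourier multiplier equals $1$ near the unit ball, and put $\varphi_R=R^{2d}\varphi(R\,\cdot)$. Then $\|b_n-b_n*\varphi_R\|_\infty\le CR^{-k}$. As in (i), the quantization of this difference is $O(R^{2\nu-k})$, uniformly in $n$. For fixed $R$ the symbols $b_n*\varphi_R$ are bounded in $S^0$ and tend to $0$ locally with all derivatives. Their quantizations therefore tend to $0$ on $\mathcal S$.
\end{proof}

\end{document}
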